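\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand\SL{\operatorname{SL}}
\newcommand\Sp{\operatorname{Sp}}
\newcommand\Mat{\operatorname{Mat}}
\newcommand\vol{\operatorname{vol}}
\newcommand\HS{\operatorname{HS}}
\newcommand{\pmat}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4\end{pmatrix}}
\newcommand{\mdsub}[1]{(\mathrm{mod}\, #1)}

\def\F{\mathbf{F}}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\T{\mathbf{T}}
\def\E{\mathbb{E}}
\def\rr{\mathbf{r}}
\def\eps{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title[Quadratic forms in 8 prime variables: a short proof]{A short proof of Green's theorem on quadratic forms in 8 prime variables}
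\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Green obtained the expected asymptotic for the number of solutions of $Q(x_1,\dots,x_8) = N$ in primes, where $Q$ is a generic integral quadratic form. We give a short proof of his theorem, with the same hypotheses and the same error term.

The difficulty is to bound an average over $r$ of the matrices with entries $e(rQ(x,y)/q)$. We raise this average to the ninth power. Modulo a prime, a typical product of nine such matrices is again a quadratic phase, and a continued fraction shows that this phase almost determines the nine factors. Parseval's identity then gives a power saving. This replaces the Weil representation, the Lang--Weil estimate and the group theory of the original proof.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the equation $Q(x_1,\dots,x_8) = N$, in which $Q$ is a fixed integral quadratic form, $N$ is an integer and the unknowns are primes. Following Green \cite{green}, we group the unknowns into two vectors $x, y \in \Z^4$, so that
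\[ Q(x,y) = x^T a x + x^T b y + y^T c y \]
for matrices $a,b,c \in \Mat_4(\Z)$, of which $a$ and $c$ are symmetric. When $b$ is invertible, put
\[ \Delta := 4 b^{-1} a b^{-T} c - I. \]
The form $Q$ is called \emph{generic} if $\det ab \neq 0$ and the four eigenvalues of $\Delta$ in $\overline{\Q}$ are different from one another and from $0$ and $-1$.

Let $\Lambda$ be the von Mangoldt function, and let $\Lambda_q(u) := \frac{q}{\phi(q)} 1_{(u,q) = 1}$ be its analogue modulo $q$. A superscript $\otimes 4$ indicates the product of the values of a function at the four coordinates of a vector. Our purpose is to give a new proof of the following result, which is \cite[Theorem 1.1]{green}.

\begin{theorem}[Green]\label{mainthm}
Let $Q$ be generic. For every real $A$, every $X \geq 2$ and every $N \in \Z$,
\[ \sum_{\substack{x,y \in [X]^4 \\ Q(x,y) = N}} \Lambda^{\otimes 4}(x) \Lambda^{\otimes 4}(y) = \mathfrak{S}(N) X^6 + O_{A,Q}(X^6 \log^{-A} X), \]
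where $\mathfrak{S}(N) := \beta_\infty \prod_p \beta_p(N)$. The local factors are
\[ \beta_\infty := \lim_{\delta \rightarrow 0^+} \frac{1}{2\delta} \vol \Big\{ (x,y) \in [0,1]^8 : \Big| Q(x,y) - \frac{N}{X^2} \Big| \leq \delta \Big\} \]
and $\beta_p(N) := \lim_{n \rightarrow \infty} \beta_{p,n}(N)$, where
\begin{equation}\label{beta-p} \beta_{p,n}(N) := p^{-7n} \sum_{\substack{x,y \in (\Z/p^n\Z)^4 \\ Q(x,y) \equiv N \, \mdsub{p^n}}} \Lambda_p^{\otimes 4}(x) \Lambda_p^{\otimes 4}(y). \end{equation}
All these limits exist, and the product over $p$ converges absolutely.
\end{theorem}

References to \cite{green} follow the arXiv version. The congruence in \eqref{beta-p} is misprinted there with $0$ in place of $N$.

Apart from basic Fourier analysis, linear algebra and elementary number theory, the only result we quote is the Siegel--Walfisz theorem.
\vspace*{6pt}

\emph{Previous results.} Hua \cite{hua} treated diagonal forms in five variables. Without diagonal structure, Liu \cite{liu} obtained an asymptotic for a wide class of forms in ten variables, and Zhao \cite{zhao} for all nonsingular forms in nine. Theorem \ref{mainthm} came next. It is complemented by work of Dobrowolski \cite{dobrowolski} and Kowalska \cite{kowalska} on forms in eight variables of off-diagonal rank at most three. Very recently Pei \cite{pei} has treated a class of forms in seven variables, under a different genericity condition, by approximating the primes in the Gowers $U^3$ norm.

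The work closest to ours is \cite{green} itself and its sequel by Pei, Tan, Zhang and Zhao \cite{ptzz}. The sequel extends Green's main exponential sum estimate to allow the eigenvalues $0$ and $-1$, a case we do not consider. Both papers use the Weil representation of $\Sp_8(\Z/q\Z)$. In \cite{green} one shows, by the Lang--Weil estimate and a stability form of Young's inequality, that certain convolution powers equidistribute on a subgroup. One then identifies this subgroup, using the classification of the subgroups and automorphisms of $\SL_2$ over finite fields, and proves that the restricted representation has no small constituents. None of these steps occurs below.
\vspace*{6pt}

\emph{Sources of the argument.} We take from \cite{green} the reduction to an average over the numerators $r$, the observation that the relevant matrices are unitary, and the idea of multiplying several of them together. Products of unipotent $2 \times 2$ matrices like those of Section \ref{sec7} appear in \cite[Section 10]{green}, and Lemma \ref{vandermonde} adapts a computation in \cite[Section 11]{green}. Bounding a norm by taking a power and counting words goes back at least to Sarnak and Xue \cite{sarnak-xue}; see Pascadi \cite{pascadi} for a recent application to exponential sums. The recurrence \eqref{rec} describes a string loaded with beads, and its inversion by a continued fraction is classical, going back to Stieltjes (see \cite[Supplement II]{gantmacher-krein}). The smoothing in Section \ref{sec5} is in the spirit of Gallagher \cite[Lemma 1]{gallagher}, and the major arc analysis is standard.

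What appears to be new is Proposition \ref{prime-prop}, and the fact that so crude a bound on products of nine matrices is enough.
\vspace*{6pt}

\emph{Notation.} We put $e(t) := e^{2\pi i t}$, $e_q(t) := e(t/q)$ and $\T := \R/\Z$. The set of positive integers up to $X$ is $[X]$, and $\E$ denotes an average over a finite set. When a modulus $q$ is understood, $\sum_r$ and $\E_r$ are taken over $r \in (\Z/q\Z)^*$. The form $Q$ is generic throughout, and implied constants may depend on it, but never on $N$.

The norm $\Vert f \Vert_2$ is taken with respect to counting measure on finite sets (unlike in \cite{green}) and Lebesgue measure on $\R^4$. We write $\Vert P \Vert$ for the operator norm of a matrix $P$, and $\Vert P \Vert_{\HS} := (\sum_{x,y} |P(x,y)|^2)^{1/2}$ for its Hilbert--Schmidt norm, so that $\Vert P \Vert \leq \Vert P \Vert_{\HS}$. We will often use the fact that $\Vert P_1 \otimes P_2 \Vert = \Vert P_1 \Vert \Vert P_2 \Vert$ for bounded linear maps between Hilbert spaces.

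\section{Outline of the argument}

For $r \in (\Z/q\Z)^*$, let $U_{r/q}$ be the matrix with entries
\begin{equation}\label{u-def} U_{r/q}(x,y) := q^{-2} e_q(rQ(x,y)), \qquad x,y \in (\Z/q\Z)^4. \end{equation}
It is essentially unitary. This fact alone shows that the arcs with denominator $q$ contribute at most about $X^6/q$ to the circle method, which just fails to be summable. We therefore seek a power saving in the quantity
\begin{equation}\label{kappa-def} \kappa(q) := \sup_{|\xi_r| \leq 1} \Vert \E_r \xi_r U_{r/q} \Vert, \end{equation}
the supremum being over complex coefficients. Sections \ref{sec3}, \ref{sec4} and \ref{sec5} deduce Theorem \ref{mainthm} from such a saving. A single estimate covers all of the minor arcs.

To see where the saving comes from, suppose that $q = p$ is a large prime and let $P = \E_r \xi_r U_{r/p}$. Then $\Vert P \Vert^9 = \Vert P(P^*P)^4 \Vert$, and $P(P^*P)^4$ is an average of about $p^9$ products of nine unitary matrices. We may discard a proportion $O(1/p)$ of these products at a cost of $O(1/p)$. In Section \ref{sec7} we complete the square to show that each of the rest is a quadratic phase in $(x,y)$, and that all these phases lie in one linear space of dimension $12$. If the phases are essentially distinct, then Parseval's identity on $\F_p^{12}$ bounds the Hilbert--Schmidt norm of their average by
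\[ O(p^{-2} \cdot p^{12/2} \cdot p^{-9/2}) = O(p^{-1/2}). \]
With eight factors the same calculation would give only $O(1)$, which is why we use nine.

The distinctness is proved in Section \ref{sec8}. The phase records the values of three polynomials, of degrees at most $4$, $4$ and $5$, at the four eigenvalues of $\Delta$. We also have information about these polynomials at $0$ and $-1$. The genericity of $Q$ says exactly that these six points are distinct, and this lets us recover the polynomials up to boundedly many choices. A continued fraction then recovers the nine factors.

Composite moduli are handled beforehand, in Section \ref{sec6}, by taking tensor products.

\section{The circle method}\label{sec3}

We may suppose that $A > 0$. We may also suppose that $X$ is large in terms of $A$, since Section \ref{sec4} will show that $\mathfrak{S}(N) \ll 1$. Put $M := (\log X)^{50(A+8)}$, and define the major and minor arcs by
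\[ \mathfrak{M} := \bigcup_{q \leq M} \bigcup_{r \in (\Z/q\Z)^*} \Big\{ \frac{r}{q} + \eta : |\eta| \leq \frac{M}{X^2} \Big\}, \qquad \mathfrak{m} := \T \setminus \mathfrak{M}. \]
The arcs making up $\mathfrak{M}$ are disjoint. For $F_1, F_2 : [X]^4 \rightarrow \C$ let
\[ S_{F_1,F_2}(\theta) := \sum_{x,y \in [X]^4} F_1(x) F_2(y) e(\theta Q(x,y)), \]
and write $S(\theta)$ for this sum when $F_1 = F_2 = \Lambda^{\otimes 4}$.

\begin{proposition}[Major arcs]\label{major-prop}
The limits and the product defining $\mathfrak{S}(N)$ converge as stated in Theorem \ref{mainthm}, and
\[ \int_{\mathfrak{M}} S(\theta) e(-\theta N) \, d\theta = \mathfrak{S}(N) X^6 + O_A(X^6 M^{-1/50}). \]
\end{proposition}

\begin{proposition}[Minor arcs]\label{minor-prop}
If $|F_1|, |F_2| \leq 1$, then
\[ \int_{\mathfrak{m}} |S_{F_1,F_2}(\theta)| \, d\theta \ll X^6 M^{-1/25}. \]
\end{proposition}

The sum in Theorem \ref{mainthm} equals $\int_{\T} S(\theta) e(-\theta N) \, d\theta$. The theorem therefore follows from these two propositions, the second being applied with $F_1 = F_2 = (\log X)^{-4} \Lambda^{\otimes 4}$.

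Both propositions rest on the same two estimates, one modulo $q$ and one over $\R$. The first is the main point of the paper, and is proved in Sections \ref{sec6}, \ref{sec7} and \ref{sec8}.

\begin{proposition}\label{key-prop}
Let $q \geq 1$, and let $q_0$ be the product of the primes $p$ with $p \mid q$ and $p^2 \nmid q$. Then $\kappa(q) \ll q_0^{-1/20}$.
\end{proposition}

\emph{Remark.} For squarefree $q$, this gives \cite[Proposition 6.2]{green} with the explicit exponent $\delta = \frac{1}{20}$.
\vspace*{6pt}

We will use Proposition \ref{key-prop} only through its consequence
\begin{equation}\label{kappa-sum} \sum_{q \geq 1} \frac{\kappa(q)}{q} \, q^{1/25} \ll \prod_p \Big( 1 + p^{-101/100} + \sum_{k \geq 2} p^{-24k/25} \Big) \ll 1. \end{equation}
Here is the second estimate.

\begin{lemma}\label{real-lem}
Let $Y > 0$ and $\eta \in \R$. If $g_1, g_2 \in L^2(\R^4)$ are supported in $[0,Y]^4$, then
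\[ \Big| \iint g_1(s) g_2(t) e(\eta s^T b t) \, ds \, dt \Big| \ll \frac{Y^4}{(1 + |\eta| Y^2)^{2}} \Vert g_1 \Vert_2 \Vert g_2 \Vert_2. \]
\end{lemma}
\begin{proof}
Cauchy--Schwarz gives the bound $Y^4 \Vert g_1 \Vert_2 \Vert g_2 \Vert_2$. The integral also equals $\int g_1(s) \hat{g}_2(-\eta b^T s) \, ds$. For $\eta \neq 0$, Cauchy--Schwarz and Plancherel's theorem bound this by $|\eta|^{-2} |\det b|^{-1/2} \Vert g_1 \Vert_2 \Vert g_2 \Vert_2$. Take the smaller of the two bounds.
\end{proof}

\section{The major arcs}\label{sec4}

Here we prove Proposition \ref{major-prop}, assuming Proposition \ref{key-prop}. Define
\[ T(q,r) := \E_{x,y \in (\Z/q\Z)^4} \Lambda_q^{\otimes 4}(x) \Lambda_q^{\otimes 4}(y) e_q(rQ(x,y)), \]
\[ R(q) := \sum_r T(q,r) e_q(-rN), \qquad J(\tau) := \int_{[0,1]^8} e(\tau Q(x,y)) \, dx \, dy. \]
Since $M$ is a fixed power of $\log X$, the Siegel--Walfisz theorem \cite[Chapter 22]{davenport} gives
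\[ \sum_{\substack{n \leq t \\ n \equiv u \, \mdsub{q}}} \Lambda(n) = \frac{\Lambda_q(u)}{q} \, t + O_A(X M^{-6}) \]
uniformly for $q \leq M$, $u \in \Z/q\Z$ and $0 \leq t \leq X$. (When $(u,q) > 1$ this is trivial, as only powers of primes dividing $q$ contribute.) Suppose that $\psi : \Z/q\Z \times [0,X] \rightarrow \C$ satisfies $|\psi| \leq 1$ and $\partial_t \psi(u,t) \ll M/X$. Partial summation in each residue class then gives
\[ \sum_{n \leq X} \Lambda(n) \psi(n,n) = \E_{u \in \Z/q\Z} \Lambda_q(u) \int_0^X \psi(u,t) \, dt + O_A(X M^{-4}). \]
For $|\eta| \leq M/X^2$, apply this to the function $e_q(rQ(u_1,\dots,u_8)) e(\eta Q(t_1,\dots,t_8))$ in each of the eight coordinates in turn. At each stage the other seven coordinates carry total weight $O(X^7)$, so
\[ S\Big(\frac{r}{q} + \eta\Big) = X^8 T(q,r) J(\eta X^2) + O_A(X^8 M^{-4}). \]
As $\mathfrak{M}$ has measure at most $2M^3/X^2$, it follows that
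\begin{equation}\label{major-trunc} \int_{\mathfrak{M}} S(\theta) e(-\theta N) \, d\theta = X^6 \sum_{q \leq M} R(q) \int_{-M}^{M} J(\tau) e\Big(-\frac{\tau N}{X^2}\Big) d\tau + O_A\Big(\frac{X^6}{M}\Big). \end{equation}

Consider first the sum over $q$. We have $\Vert \Lambda_q^{\otimes 4} \Vert_2^2 = q^8/\phi(q)^4$, so by the definition \eqref{kappa-def},
\[ |R(q)| \leq q^{-6} \phi(q) \kappa(q) \Vert \Lambda_q^{\otimes 4} \Vert_2^2 \leq \Big( \frac{q}{\phi(q)} \Big)^4 \frac{\kappa(q)}{q} \ll \frac{\kappa(q)}{q} \, q^{1/50}. \]
By \eqref{kappa-sum} we obtain $\sum_q |R(q)| \ll 1$ and $\sum_{q > M} |R(q)| \ll M^{-1/50}$. The function $R$ is multiplicative, by the Chinese remainder theorem. Detecting the congruence in \eqref{beta-p} with additive characters, and grouping the characters by their order, gives $\beta_{p,n}(N) = \sum_{j = 0}^n R(p^j)$. Hence each $\beta_p(N)$ exists, and $\prod_p \beta_p(N)$ converges absolutely to $\sum_q R(q)$.

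Next consider the integral. Lemma \ref{real-lem}, with $g_1(s) = e(\tau s^T a s)$ and $g_2(t) = e(\tau t^T c t)$ on $[0,1]^4$, gives $J(\tau) \ll (1 + |\tau|)^{-2}$. Now $J$ is the Fourier transform of the image under $Q$ of Lebesgue measure on $[0,1]^8$. Since $J$ is integrable, this image has the bounded continuous density $w \mapsto \int_{\R} J(\tau) e(-\tau w) \, d\tau$. Thus $\beta_\infty$ exists and is the value of this density at $N/X^2$, and the integral on the right of \eqref{major-trunc} is $\beta_\infty + O(1/M)$.

Inserting these evaluations into \eqref{major-trunc} proves Proposition \ref{major-prop}. We have also shown that $\mathfrak{S}(N) \ll 1$. \qed

\section{The minor arcs}\label{sec5}

Near $r/q$, the kernel $e(\theta Q(x,y))$ behaves like the tensor product of a kernel modulo $q$ and a kernel on $\R^4$. This allows us to multiply the two estimates of Section \ref{sec3} together.

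\begin{lemma}\label{hybrid}
Suppose that $q \leq X$, $|\eta| \leq 1/qX$ and $|F_1|, |F_2| \leq 1$. Then
\[ \sum_r \Big| S_{F_1,F_2}\Big(\frac{r}{q} + \eta\Big) \Big| \ll \frac{\kappa(q)}{q} \cdot \frac{X^8}{(1 + |\eta| X^2)^2}. \]
\end{lemma}
\begin{proof}
Absorb $e(\eta x^T a x)$ into $F_1(x)$ and $e(\eta y^T c y)$ into $F_2(y)$. For suitable $\xi_r$ of modulus $1$, the left-hand side becomes
\[ \Sigma := \sum_{x,y \in [X]^4} F_1(x) F_2(y) K(x,y) e(\eta x^T b y), \qquad K := q^2 \sum_r \xi_r U_{r/q}. \]
The matrix $K$ is indexed by $(\Z/q\Z)^4$, and $\Vert K \Vert \leq q^3 \kappa(q)$.

Let $\mathcal{B} := [0,\eps q)^4$, where $\eps \in (0,1)$ is a small constant depending on $b$, and put $\omega(z) := |\mathcal{B}|^{-1} \int_{\mathcal{B}} e(z^T h) \, dh$. Because $|\eta| q X \leq 1$, we may choose $\eps$ so that $|\omega(\eta b s)|, |\omega(\eta b^T s)| \geq \frac{1}{2}$ for all $s \in [0,2X]^4$. For $x,y \in [X]^4$ we have the identity
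\[ e(\eta x^T b y) = \frac{1}{|\mathcal{B}|^2} \int_{x + \mathcal{B}} \int_{y + \mathcal{B}} \frac{e(\eta s^T b t)}{\omega(\eta b^T s) \omega(\eta b y)} \, dt \, ds, \]
as one sees by integrating first in $t$ and then in $s$. Therefore
\[ \Sigma = \frac{1}{|\mathcal{B}|^2} \sum_{u,v \in (\Z/q\Z)^4} \iint G_1(u,s) G_2(v,t) K(u,v) e(\eta s^T b t) \, ds \, dt, \]
where
\[ G_1(u,s) := \sum_{\substack{x \equiv u \, \mdsub{q} \\ s \in x + \mathcal{B}}} \frac{F_1(x)}{\omega(\eta b^T s)}, \qquad G_2(v,t) := \sum_{\substack{y \equiv v \, \mdsub{q} \\ t \in y + \mathcal{B}}} \frac{F_2(y)}{\omega(\eta b y)}. \]
Each of these two sums has at most one term. Thus $G_1$ and $G_2$ are bounded by $2$ and supported in $(\Z/q\Z)^4 \times [0,2X]^4$, whence $\Vert G_i \Vert_2^2 \ll q^4 X^4$.

The kernel $K(u,v) e(\eta s^T b t)$ is that of the tensor product of $K$ with the operator in Lemma \ref{real-lem}, for $Y = 2X$. Hence
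\[ |\Sigma| \ll q^{-8} \cdot q^3 \kappa(q) \cdot \frac{X^4}{(1 + |\eta| X^2)^2} \cdot q^4 X^4, \]
as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{minor-prop}, assuming Proposition \ref{key-prop}]
Dirichlet's approximation theorem lets us write any $\theta \in \T$ as $r/q + \eta$, with $q \leq X$, $r \in (\Z/q\Z)^*$ and $|\eta| \leq 1/qX$. If $\theta \in \mathfrak{m}$, then $q > M$ or $|\eta| > M/X^2$. Integrating Lemma \ref{hybrid} over $\eta$, summing over $q$ and using \eqref{kappa-sum}, we get
\[ \int_{\mathfrak{m}} |S_{F_1,F_2}(\theta)| \, d\theta \ll X^6 \sum_{q > M} \frac{\kappa(q)}{q} + \frac{X^6}{M} \sum_{q \leq M} \frac{\kappa(q)}{q} \ll X^6 M^{-1/25}. \qedhere \]
\end{proof}

\section{Bounding \texorpdfstring{$\kappa(q)$}{kappa(q)} -- reduction to prime moduli}\label{sec6}

It remains to prove Proposition \ref{key-prop}. We start with the bound for an individual $r$ (compare \cite[Lemma 6.1]{green}).

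\begin{lemma}\label{unitary}
For all $q$ and all $r \in (\Z/q\Z)^*$ we have $\Vert U_{r/q} \Vert \ll 1$. If $(q, \det b) = 1$, then $U_{r/q}$ is unitary.
\end{lemma}
\begin{proof}
By orthogonality, the $(y,y')$ entry of $U_{r/q}^* U_{r/q}$ has modulus $1$ if $b(y - y') \equiv 0 \pmod{q}$, and vanishes otherwise. The diagonal entries equal $1$. The congruence implies that $(\det b)(y - y') \equiv 0 \pmod{q}$, so every row and column has at most $(q,\det b)^4$ nonzero entries. Both claims follow.
\end{proof}

For a tuple $\rr = (r_1,\dots,r_9)$ of elements of $(\Z/q\Z)^*$, define
\[ V_q(\rr) := U_{r_1/q} U_{r_2/q}^T U_{r_3/q} U_{r_4/q}^T \cdots U_{r_8/q}^T U_{r_9/q}. \]
The next proposition is proved in Sections \ref{sec7} and \ref{sec8}.

\begin{proposition}\label{prime-prop}
There is $p_0 = p_0(Q)$ such that, for every prime $p > p_0$, there is a set $\mathcal{G}_p \subset (\F_p^*)^9$ with the following properties.
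\begin{enumerate}
\item At most $12(p-1)^8$ elements of $(\F_p^*)^9$ lie outside $\mathcal{G}_p$.
\item For every function $\xi : \mathcal{G}_p \rightarrow \C$,
\[ \Big\Vert \sum_{\rr \in \mathcal{G}_p} \xi(\rr) V_p(\rr) \Big\Vert_{\HS} \leq 2^9 p^4 \Vert \xi \Vert_2. \]
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{key-prop}, assuming Proposition \ref{prime-prop}]
Let $P = \E_r \xi_r U_{r/q}$, where $|\xi_r| \leq 1$. The singular value decomposition shows that $\Vert P \Vert^9 = \Vert P(P^*P)^4 \Vert$. Since $U_{r/q}^* = U_{-r/q}^T$, expanding the product gives
\begin{equation}\label{ninth} \Vert P \Vert^9 = \Vert \E_{\rr} \, \xi(\rr) V_q(\rr) \Vert \end{equation}
for certain coefficients with $|\xi(\rr)| \leq 1$, the average being over $((\Z/q\Z)^*)^9$.

Write $\rr/q \equiv \sum_{p^k \Vert q} \rr_p/p^k \pmod{1}$. The components $\rr_p \in ((\Z/p^k\Z)^*)^9$ are independent and uniformly distributed, and the Chinese remainder theorem identifies $V_q(\rr)$ with $\bigotimes_{p^k \Vert q} V_{p^k}(\rr_p)$. Let $q'$ be the product of the primes $p > p_0$ dividing $q_0$. We split the average in \eqref{ninth} according to the value of
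\[ d := \prod_{p \mid q', \; \rr_p \in \mathcal{G}_p} p. \]

Fix $d$, and fix the components $\rr_p$ with $p \nmid d$. The average over the remaining components then has the form $Z \otimes V'$. Here $V'$ is one of the products $V_{q/d}(\cdot)$, so $\Vert V' \Vert \ll 1$ by Lemma \ref{unitary}, and
\[ Z = \phi(d)^{-9} \sum_{(\rr_p) \in \prod_{p \mid d} \mathcal{G}_p} \xi(\rr) \bigotimes_{p \mid d} V_p(\rr_p). \]
Property (2) bounds the norm of a linear map between two Hilbert spaces. Taking the tensor product of these maps over $p \mid d$, and noting that the coefficients $\xi(\rr)$ in $Z$ have $\ell^2$-norm at most $\phi(d)^{9/2}$, we obtain
\[ \Vert Z \Vert \leq \Vert Z \Vert_{\HS} \leq \prod_{p \mid d} \frac{2^9 p^4}{(p-1)^{9/2}}. \]

The components that we fixed must satisfy $\rr_p \notin \mathcal{G}_p$ for all $p \mid q'/d$. By property (1), the proportion of choices which do so is at most $\prod_{p \mid q'/d} 12/(p-1)$. Summing over $d \mid q'$ therefore gives
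\[ \Vert P \Vert^9 \ll \prod_{p \mid q'} \Big( \frac{2^9 p^4}{(p-1)^{9/2}} + \frac{12}{p-1} \Big). \]
Each factor is $O(p^{-1/2})$, and so is at most $p^{-9/20}$ for all but $O(1)$ primes $p$. Since $q' \gg q_0$, we conclude that $\Vert P \Vert^9 \ll q_0^{-9/20}$.
\end{proof}

\section{Ninefold products as quadratic phases}\label{sec7}

Let $\chi(t) := \det(tI - \Delta)$. As $Q$ is generic, the polynomial $t(t+1)\chi(t)$ has nonzero discriminant. Choose $p_0$ so that no prime $p > p_0$ divides $2 \det ab$ or the numerator of this discriminant. From now on we work over $\F_p$, for a fixed prime $p > p_0$. Thus $\chi$ has four distinct roots in $\overline{\F}_p$, and $\chi(0)\chi(-1) \neq 0$.

We first put $Q$ into a convenient shape. Define
\[ \langle x,y \rangle := x^T a y, \qquad D := 4 b^{-T} c b^{-1} a - I. \]
The bilinear form $\langle \cdot, \cdot \rangle$ is symmetric and nondegenerate, and $D$ is self-adjoint for it because $aD$ is symmetric. Also $(b^{-1}a) D (b^{-1}a)^{-1} = \Delta$, so $D$ has characteristic polynomial $\chi$. Expanding gives
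\begin{equation}\label{normal-form} Q(x, -2b^{-1} a y) = \langle x - y, x - y \rangle + \langle y, Dy \rangle. \end{equation}
The substitution $y \mapsto -2b^{-1} a y$ applies one and the same permutation to the columns of every $U_{r/p}$, and hence to the columns of every $V_p(\rr)$. This has no effect on Proposition \ref{prime-prop}, so we may replace $Q(x,y)$ by the right-hand side of \eqref{normal-form}.

Given $\rr \in (\F_p^*)^9$, put $r_{10} := 0$ and, for $1 \leq j \leq 9$,
\[ m_j := \begin{cases} r_j + r_{j+1} & \text{if $j$ is odd,} \\ 0 & \text{if $j$ is even.} \end{cases} \]
Multiplying out the nine matrices, we find that
\begin{equation}\label{v-sum} V_p(\rr)(z_0,z_9) = p^{-18} \sum_{z_1,\dots,z_8 \in \F_p^4} e_p(\Phi(z)), \end{equation}
where $z = (z_0,\dots,z_9)$ and
\begin{align*} \Phi(z) & := r_1 Q(z_0,z_1) + r_2 Q(z_2,z_1) + r_3 Q(z_2,z_3) + \dots + r_9 Q(z_8,z_9) \\ & = \sum_{j=1}^9 \big( r_j \langle z_j - z_{j-1}, z_j - z_{j-1} \rangle + m_j \langle D z_j, z_j \rangle \big). \end{align*}
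We will find the stationary point of $\Phi$ in $z_1,\dots,z_8$ from the case $t = D$ of the recurrence
\begin{equation}\label{rec} z_j = z_{j-1} + r_j^{-1} w_{j-1}, \qquad w_j = w_{j-1} + m_j t z_j \qquad (1 \leq j \leq 9). \end{equation}
Its solution satisfies
\begin{equation}\label{transfer} z_9 = A(t) z_0 + B(t) w_0, \qquad w_9 = C(t) z_0 + E(t) w_0, \end{equation}
where the polynomials $A,B,C,E \in \F_p[t]$ depend on $\rr$ and are defined by
\begin{equation}\label{w-def} \pmat{A}{B}{C}{E} := W_9 W_8 \cdots W_1, \qquad W_j := \pmat{1}{0}{m_j t}{1} \pmat{1}{r_j^{-1}}{0}{1}. \end{equation}
(The exponent $A$ of Theorem \ref{mainthm} will not appear again.) Taking determinants, we have $AE - BC = 1$.

\begin{definition}\label{good-def}
Let $\mathcal{G}_p$ be the set of $\rr \in (\F_p^*)^9$ such that $r_j + r_{j+1} \neq 0$ for $1 \leq j \leq 8$ and $B$ is coprime to $\chi$.
\end{definition}

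\begin{proof}[Proof of Proposition \ref{prime-prop} \textup{(1)}]
The first condition excludes at most $8(p-1)^8$ tuples. For the second, let $\lambda \in \overline{\F}_p$ be a root of $\chi$, and run \eqref{rec} with $t = \lambda$ and $(z_0,w_0) = (0,1)$. Then $B(\lambda) = z_8 + r_9^{-1} w_8$. The pair $(z_8,w_8)$ depends only on $r_1,\dots,r_8$, and is nonzero because each $W_j$ is invertible. So, given $r_1,\dots,r_8$, at most one value of $r_9$ makes $B(\lambda)$ vanish. The four roots therefore exclude at most $4(p-1)^8$ further tuples.
\end{proof}

\begin{lemma}\label{phase-lem}
For each $\rr \in \mathcal{G}_p$ there is a complex number $\zeta(\rr)$ of modulus $1$ such that
\[ V_p(\rr)(x,y) = \zeta(\rr) p^{-2} e_p\big( \langle x, AB^{-1} x \rangle - 2 \langle x, B^{-1} y \rangle + \langle y, EB^{-1} y \rangle \big) \]
for all $x,y \in \F_p^4$, the polynomials $A$, $B$, $E$ being evaluated at $D$.
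\end{lemma}
\begin{proof}
Since $B$ is coprime to $\chi$, the matrix $B(D)$ is invertible. Run \eqref{rec} on vectors in $\F_p^4$, with $t = D$, starting from $z_0 = x$ and $w_0 = B^{-1}(y - Ax)$. By \eqref{transfer} and the relation $AE - BC = 1$, we arrive at $z_9 = y$ and $w_9 = B^{-1}(Ey - x)$.

Let $\Phi(\cdot,\cdot)$ be the symmetric bilinear form with $\Phi(h,h) = \Phi(h)$. For any $h = (h_0,\dots,h_9)$, the recurrence gives
\[ \Phi(z,h) = \sum_{j=1}^9 \big( \langle w_{j-1}, h_j - h_{j-1} \rangle + \langle w_j - w_{j-1}, h_j \rangle \big) = \langle w_9, h_9 \rangle - \langle w_0, h_0 \rangle. \]
Taking $h = z$, we see that $\Phi(z)$ is the argument of $e_p$ in the statement of the lemma. Taking instead any $h$ with $h_0 = h_9 = 0$, we get $\Phi(z + h) = \Phi(z) + \Phi(h)$. Summing over these $h$ and using \eqref{v-sum}, we obtain
\[ V_p(\rr)(x,y) = e_p(\Phi(z)) V_p(\rr)(0,0). \]
In particular, all entries of $V_p(\rr)$ have the same modulus. By Lemma \ref{unitary} this is a unitary matrix with $p^4$ rows, so that modulus is $p^{-2}$.
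\end{proof}

\section{Almost orthogonality of the products}\label{sec8}

The phase in Lemma \ref{phase-lem} pairs a function of $\rr$ with a function of $(x,y)$. The next two lemmas show that both functions have bounded fibres.

\begin{lemma}\label{recover}
At most $2^9$ tuples $\rr \in \mathcal{G}_p$ give rise to any one triple of residues $(A,B,E)$ modulo $\chi$.
\end{lemma}
\begin{proof}
\emph{Step 1: the residues determine $A$ and $E$.} In \eqref{w-def}, the variable $t$ occurs only in the five factors of odd index, and it does not occur in the top row of $W_9$. At $t = 0$, every factor is upper triangular with diagonal entries $1$. Hence
\[ \deg A \leq 4, \qquad \deg E \leq 5, \qquad A(0) = E(0) = 1. \]
We claim that $E(-1) = 0$. Run \eqref{rec} with $t = -1$ and $(z_0,w_0) = (0,1)$. If $j$ is odd and $z_{j-1} = 0$, then $w_{j-1} = r_j z_j$, and so $w_j = (r_j - m_j) z_j = -r_{j+1} z_j$. For $j < 9$ this gives $z_{j+1} = 0$. By induction $z_8 = 0$, and therefore $E(-1) = w_9 = -r_{10} z_9 = 0$.

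The residues modulo $\chi$ supply the values of $A$ and $E$ at four more points. So we know $A$ at five distinct points and $E$ at six, and this determines both polynomials.

\emph{Step 2: there are at most $2^9$ choices for $B$.} The polynomial $B$ divides $AE - 1$. The latter has degree at most $9$, and is not zero since its value at $-1$ is $-1$. It therefore has at most $2^9$ monic divisors. At most one scalar multiple of each of these can have the prescribed residue modulo $\chi$, because that residue is nonzero.

\emph{Step 3: the polynomials $B$ and $E$ determine $\rr$.} This amounts to expanding $E/B$ as a continued fraction. Run \eqref{rec} in $\F_p[t]$ with $(z_0,w_0) = (0,1)$, so that $(z_9,w_9) = (B,E)$. Put $(z_{-1},w_{-1}) := (0,1)$. Eliminating the terms of even index gives, for $j = 1,3,5,7,9$,
\begin{equation}\label{euclid} z_j = z_{j-2} + \ell_j w_{j-2}, \qquad w_j = w_{j-2} + m_j t z_j, \end{equation}
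where $\ell_1 := r_1^{-1}$ and $\ell_j := r_{j-1}^{-1} + r_j^{-1}$ for $j \geq 3$. As $\rr \in \mathcal{G}_p$, none of these $\ell_j$ and $m_j$ is zero. By induction, $\deg z_j = \frac{1}{2}(j-1)$ and $\deg w_j = \frac{1}{2}(j+1)$.

Suppose that $z_j$ and $w_j$ are known. Comparing leading coefficients in the second equation of \eqref{euclid} gives $m_j$, and hence $w_{j-2}$. Doing the same in the first equation then gives $\ell_j$, and hence $z_{j-2}$. Starting from $(B,E)$, we thus find the nine numbers $m_9, \ell_9, m_7, \ell_7, \dots, \ell_3, m_1$. These determine $r_9, r_8, \dots, r_1$, one after another.
\end{proof}

\begin{lemma}\label{vandermonde}
The map $x \mapsto (\langle x, D^j x \rangle)_{j=0}^3$ from $\F_p^4$ to itself is at most $2^4$-to-one.
\end{lemma}
\begin{proof}
Over $\overline{\F}_p$, choose a basis $v_1,\dots,v_4$ of eigenvectors of $D$, with eigenvalues $\lambda_1,\dots,\lambda_4$. As $D$ is self-adjoint and the $\lambda_i$ are distinct, this basis is orthogonal for $\langle \cdot,\cdot \rangle$. Nondegeneracy then forces $\langle v_i,v_i \rangle \neq 0$. For $x = \sum_i x_i v_i$ we have
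\[ \langle x, D^j x \rangle = \sum_{i=1}^4 \lambda_i^j \langle v_i,v_i \rangle x_i^2. \]
The Vandermonde matrix $(\lambda_i^j)$ is invertible, so these four numbers determine each $x_i$ up to sign.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prime-prop} \textup{(2)}]
For $\rr \in \mathcal{G}_p$, represent the elements $AB^{-1}$, $-2B^{-1}$ and $EB^{-1}$ of $\F_p[t]/(\chi)$ by polynomials of degree at most $3$. Let $\sigma(\rr) \in \F_p^{12}$ be the list of their coefficients. Let $\pi(x,y) \in \F_p^{12}$ be the corresponding list of the numbers
\[ \langle x, D^j x \rangle, \quad \langle x, D^j y \rangle, \quad \langle y, D^j y \rangle \qquad (0 \leq j \leq 3). \]
Since $\chi(D) = 0$, Lemma \ref{phase-lem} says that
\[ V_p(\rr)(x,y) = \zeta(\rr) p^{-2} e_p\big( \sigma(\rr)^T \pi(x,y) \big). \]
The vector $\sigma(\rr)$ determines $A$, $B$ and $E$ modulo $\chi$, so $\sigma$ is at most $2^9$-to-one by Lemma \ref{recover}. By Lemma \ref{vandermonde}, $\pi$ is at most $2^8$-to-one.

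For $u \in \F_p^{12}$, let $\nu(u)$ be the sum of $\xi(\rr) \zeta(\rr)$ over those $\rr \in \mathcal{G}_p$ with $\sigma(\rr) = u$. Then $\Vert \nu \Vert_2^2 \leq 2^9 \Vert \xi \Vert_2^2$ by Cauchy--Schwarz. Parseval's identity on $\F_p^{12}$ now gives
\begin{align*} \Big\Vert \sum_{\rr \in \mathcal{G}_p} \xi(\rr) V_p(\rr) \Big\Vert_{\HS}^2 & = p^{-4} \sum_{x,y \in \F_p^4} \Big| \sum_{u \in \F_p^{12}} \nu(u) e_p(u^T \pi(x,y)) \Big|^2 \\ & \leq 2^8 p^{-4} \sum_{v \in \F_p^{12}} \Big| \sum_{u \in \F_p^{12}} \nu(u) e_p(u^T v) \Big|^2 \\ & = 2^8 p^8 \Vert \nu \Vert_2^2 \leq 2^{17} p^8 \Vert \xi \Vert_2^2. \qedhere \end{align*}
\end{proof}

Proposition \ref{prime-prop} is now proved, and with it Proposition \ref{key-prop} and Theorem \ref{mainthm}.

\end{document}
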